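# Open Quantum System Simulations in a Monitored Interaction Picture: Polynomial Cost at Strong Coupling and a Bath Space That Shrinks with Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a system coupled to a harmonic bath become expensive at high temperature and strong coupling because the bath holds many quanta. The interaction-picture chain mapping spreads these quanta over many modes but does not reduce their number. We show that for a Drude bath, or any mixture of Drude baths, the modes that carry the thermal excitation can be replaced exactly by a classical field. The construction uses a closed-form coupling function that is real on every mode the system has already passed. If the bath relaxation rates are at most $2\pi k_BT$, the remaining bath holds on average fewer than $\eta\omega_c/[59(k_BT)^2]$ quanta, at all times and for every system Hamiltonian. Here $\eta$ is the coupling strength and $\omega_c$ is the characteristic frequency. At any positive temperature, the bath dimension required is polynomial in $\eta\omega_c/(k_BT)^2$ and subpolynomial in the number of time steps and the inverse error. The resulting trajectory algorithm has a cost that is jointly polynomial in coupling, temperature, time and inverse error. At sufficiently high temperature it needs a single bath state, whereas every system-independent linear representation of the bath needs a dimension that diverges with temperature. All results are analytical.

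## I. INTRODUCTION

A harmonic bath can be mapped to a chain of oscillators and propagated with the system as a matrix product state (MPS) [1]. Finite temperature is included by placing a bath with a thermalized spectral density in its vacuum [2]. The cost is set by the bond dimension and by the local dimension, the number of levels kept for each oscillator.

Nuomin, Beratan and Zhang [3] propagated the chain in the interaction picture (the IC scheme). For the spin-boson model with a Drude spectral density, they found that 10 levels per mode sufficed where the Schrödinger-picture chain needed 60–80. They estimated speedups of up to three orders of magnitude. Their evidence is numerical. The change of picture also preserves the total number of quanta, which can grow linearly with coupling, temperature and time (Sec. IV A).

Several rigorous bounds are available. Error bounds for truncated chains appear in Ref. [4]. Chen and Cai [5] bound the occupation-cutoff error in the interaction picture by the accumulated coupling of each mode, and they lower the local dimension by adding modes. Vilkoviskiy and Abanin [6] obtain a bond dimension of order $(\omega_ct)^4/\epsilon^2$ for the influence functional of a zero-temperature Ohmic bath with an exponential cutoff. Huang *et al.* [7] bound the number of exponentials needed to fit the bath correlation function.

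The most general finite-temperature cost bound we know is due to Trowbridge [8, Theorem 9(a)]. It is $2^{O(\log^3X)}$ with $X=(1+k_BT)(1+t)/\epsilon$, for a fixed piecewise analytic spectral density whose tail decays faster than the Drude tail. None of these works gives a classical cost that is jointly polynomial in coupling and temperature, or a bath space that becomes smaller as the temperature rises.

Our approach draws on work on quantum trajectories. Diósi [9] described a non-Markovian bath as a traveling field whose output can be monitored. Polyakov and Rubtsov [10] measure and discard bath degrees of freedom once these have decoupled from the system. Measurement followed by feedback is known to generate effective interactions [11]. Thermal fluctuations can be treated as classical noise added to a quantum bath [12], and oscillator bases can be made to follow a trajectory [13].

The new ingredient here is a choice of bath modes that can be measured exactly while they are still strongly coupled to the system. We call the resulting method the monitored interaction-picture (MI) scheme. Its quantum part is controlled by the single parameter

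$$
g=\frac{\eta\omega_c}{(2\pi k_BT)^2}. \tag{1}
$$

We prove three statements.

1. At high temperature the unmeasured bath holds at most $0.659\,g$ quanta on average, with Poisson tails (Theorem 1).
2. At any $T>0$, an evolution of $N$ steps with error $\epsilon$ needs a bath dimension $D\le e^{C/\theta^2}(2+g)^{C/\theta}(N/\epsilon^2)^\theta$, for every $0<\theta\le1$ (Theorem 2). This is the dimension of the whole retained bath, so it bounds both the bond and the local dimensions.
3. Every system-independent linear representation of a hot Drude bath needs a dimension of order at least $(\eta k_BT/\omega_c^2)^{1/6}$ (Theorem 3).

Throughout, $C$ denotes absolute positive constants whose values may change from line to line.

Section II derives the exact and truncated forms of the MI scheme and their cost. Section III lists the parameters used for comparison with Ref. [3]. Section IV makes that comparison and proves the lower bound, and Sec. V discusses limitations.

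## II. THEORY AND METHODOLOGY

### A. Time-Domain Mapping of the Hamiltonian

With $\hbar=1$, the thermalized Hamiltonian [2,3] is

$$
H=H_s(t)+A_s\int_{-\infty}^{\infty}\sqrt{J_\beta(\omega)}\,(a_\omega+a_\omega^\dagger)\,d\omega+\int_{-\infty}^{\infty}\omega\,a^\dagger_\omega a_\omega\,d\omega ,
\qquad J_\beta=\frac{J(\omega)}{1-e^{-\beta\omega}} . \tag{2}
$$

The system has finite dimension $d_s$. We assume $\|A_s\|\le1$, and that $H_s(t)$ is piecewise continuous with $\|H_s(t)\|\le\Delta$. The initial state $\Psi_0$ is a pure system state times the vacuum. Mixed system states are handled by sampling.

The spectral density is a mixture of Drude terms,

$$
J(\omega)=\int_0^\infty\frac{\gamma\omega}{\gamma^2+\omega^2}\,\eta(d\gamma),\qquad
\eta=\int\eta(d\gamma),\qquad \omega_c=\frac1\eta\int\gamma\,\eta(d\gamma), \tag{3}
$$

where $\eta(d\gamma)$ is a positive measure and $\eta,\omega_c$ are finite. A point mass gives the bath of Ref. [3]. A density proportional to $\gamma^{s-1}$ on $(0,\gamma_{\max})$, with $0<s<1$, gives a sub-Ohmic bath.

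Unless stated otherwise, we use units in which $\nu=2\pi k_BT=1$. We write $c=\gamma/\nu$ and let $\langle\cdot\rangle_\mu$ denote the average over the probability measure $\mu(dc)\propto\gamma\,\eta(d\gamma)$. Then $J=g\langle\omega/(c^2+\omega^2)\rangle_\mu$ and $\eta=g\langle1/c\rangle_\mu$.

In the interaction picture the Hamiltonian is $H_s(t)+A_sF(t)$. By Wick's theorem, the reduced dynamics depends on $F$ only through

$$
\mathcal C(t)=\int J_\beta(\omega)e^{-i\omega t}d\omega,\qquad
\operatorname{Im}\mathcal C(t)=-\frac{\pi g}{2}\langle e^{-ct}\rangle_\mu\quad(t>0). \tag{4}
$$

We may therefore use any vacuum field with this correlation function. Take boson operators $b_c(x)$ on the one-particle space $L^2(dx\,\mu(dc))$, where $x\in\mathbb R$ is a time label, and set

$$
F(t)=\sqrt g\,\Big\langle\int k_c(t-x)\,b_c(x)\,dx\Big\rangle_\mu+\text{h.c.} \tag{5}
$$

By Plancherel's theorem, Eq. (5) reproduces Eq. (4) if

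$$
\Big|\int k_c(\tau)e^{i\omega\tau}d\tau\Big|^2=\frac{2\pi\omega}{(c^2+\omega^2)(1-e^{-2\pi\omega})}. \tag{6}
$$

This condition leaves the phase of the Fourier transform free. We use that freedom to make $k_c$ real for $\tau>0$. For $0<c\le1$, define

$$
k_c(\tau)=
\begin{cases}
\dfrac{\exp(-c\operatorname{arccosh}e^{\tau})}{\sqrt{1-e^{-2\tau}}}, & \tau>0,\\[3mm]
\dfrac{i\exp(ic\arccos e^{\tau})}{\sqrt{e^{-2\tau}-1}}, & \tau<0 .
\end{cases} \tag{7}
$$

For $c>1$, define

$$
k_c(\tau)=k_1(\tau)-(c-1)\int_0^\infty e^{-cs}k_1(\tau+s)\,ds. \tag{8}
$$

**Lemma 1.** *Each $k_c$ is integrable, is real for $\tau>0$, and satisfies Eq. (6).*

*Proof.* Reality is evident from the definitions. For $c\le1$, substitute $e^\tau=\cosh\varphi$. As $\tau$ increases, $\varphi$ runs from $-i\pi/2$ to $0$ along the imaginary axis and then to $+\infty$ along the real axis. On both pieces $k_c\,d\tau=e^{-c\varphi}d\varphi$, so $\|k_c\|_1=\pi/2+1/c$.

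The Fourier transform is the integral of $e^{-c\varphi}(\cosh\varphi)^{i\omega}$ along this path. In the half-strip $\operatorname{Re}\varphi>0$, $-\pi/2<\operatorname{Im}\varphi<0$, the value of $\cosh\varphi$ lies in the fourth quadrant. The integrand is thus analytic and bounded there, and it decays at infinity. We deform the path to $\varphi=u-i\pi/2$, on which $\cosh\varphi=-i\sinh u$, and obtain a beta integral:

$$
e^{i\pi c/2+\pi\omega/2}\int_0^\infty e^{-cu}(\sinh u)^{i\omega}du
=e^{i\pi c/2+\pi\omega/2}\,2^{-1-i\omega}\,
\frac{\Gamma(1+i\omega)\,\Gamma\big(\frac{c-i\omega}2\big)}{\Gamma\big(1+\frac{c+i\omega}2\big)} .
$$

The ratio of the two $c$-dependent gamma functions has modulus $2/\sqrt{c^2+\omega^2}$, and $|\Gamma(1+i\omega)|^2=\pi\omega/\sinh\pi\omega$. This gives Eq. (6).

For $c>1$, Eq. (8) preserves integrability and multiplies the transform of $k_1$ by $(1+i\omega)/(c+i\omega)$. This again gives Eq. (6). ∎

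### B. Monitored Dynamics in the Interaction Picture

#### 1. The Exact Form

Write $F[f]=b(f)+b^\dagger(f)$, where $b(f)$ annihilates the mode function $f$. The integral of $F(t)$ over an interval of length $\delta$ is $F[f]$ with $f(x,c)=\sqrt g\int k_c^*(t-x)\,dt$. Its norm satisfies

$$
\|f\|^2=\int_0^\infty J(\omega)\coth(\pi\omega)\frac{4\sin^2(\omega\delta/2)}{\omega^2}\,d\omega
\le\delta^2\Big[\eta+g\Big(1+\ln_+\frac2\delta\Big)\Big], \tag{9}
$$

where $\ln_+=\max(\ln,0)$. For the inequality, use $\coth\pi\omega\le1+1/(\pi\omega)$. The second term contributes at most $\eta\delta^2/2$. In the first term, use $J\le\eta/2$ for $\omega\le1$ and $J\le g/\omega$ for $\omega>1$.

When $H_s=0$, the Magnus series terminates. The propagator over the interval is then

$$
U_0=\exp\big(-iA_sF[f]+i\Phi A_s^2\big),\qquad
\Phi=\frac{\pi g}2\int_0^\delta(\delta-s)\langle e^{-cs}\rangle_\mu\,ds\le\frac{\pi\eta\delta}2 . \tag{10}
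$$

The full propagator is $U_0\,\mathcal T\exp(-i\int U_0^\dagger H_sU_0\,dt)$. It is the limit of the dynamics with a frequency cutoff, because $U_0$ converges strongly and the Dyson series converges uniformly.

Let $t_j=j\delta$ and $t=N\delta$. We propagate with

$$
\Psi_j=U_j\Psi_{j-1},\qquad U_j=\exp\big(-iA_sF[f_j]+i\Phi A_s^2\big)\,u_j , \tag{11}
$$

where $f_j$ belongs to the $j$th interval and $u_j$ is the free system propagator on that interval. Apart from the time-step estimate (14), our bounds hold for arbitrary system unitaries $u_j$.

By Lemma 1, $f_j$ is real for $x<t_{j-1}$. These modes therefore enter $U_j$, and all later steps, only through the commuting quadratures

$$
X_c(x)=b_c(x)+b_c^\dagger(x).
$$

It follows that measuring $X_c(x)$ for all $x<t_j$ after step $j$ leaves the reduced dynamics unchanged. The outcomes, which we call the *record*, act on the system afterward as a classical field. Given the record, the system and the modes with $x>t_j$ are in a pure state. We call those modes the *memory*.

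Our estimates rest on one inequality. If $Y_m$ is linear in $b$ and $b^\dagger$, then

$$
Y_mU_k=U_k(Y_m+\lambda_{mk}A_s),\qquad \lambda_{mk}=-i\big[Y_m,F[f_k]\big]\in\mathbb C. \tag{12}
$$

For a family of such operators, write $\|Y^{\otimes n}\Psi\|^2=\sum_{m_1,\dots,m_n}\|Y_{m_1}\cdots Y_{m_n}\Psi\|^2$. The sums become integrals when $m$ is continuous.

**Lemma 2.** *With $\Lambda^2=\sum_m\big(\sum_{k\le j}|\lambda_{mk}|\big)^2$,*

$$
\|Y^{\otimes n}\Psi_j\|\le\sum_{r=0}^n\binom nr\Lambda^{n-r}\,\|Y^{\otimes r}\Psi_0\| . \tag{13}
$$

*Proof.* The state $\Psi_j$ is a finite superposition of coherent states, so all the products are defined. Move each $Y_m$ to the right using Eq. (12). Each factor either reaches $\Psi_0$ or is replaced by $\lambda_{mk}A_s$ at one step $k$. In every resulting term, the product of unitaries and powers of $A_s$ has norm at most one. Sum the absolute values over the steps, and apply the triangle inequality in $\ell^2(m_1,\dots,m_n)$. ∎

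Lemma 2 first gives the time-step error. Let $Y=F[f]$ for a subinterval of step $j$. Equation (4) gives $\Lambda\le\pi\eta\delta$ for the preceding steps, so $\|Y\Psi_{j-1}\|\le\|f\|+\pi\eta\delta$. For any system operator $O$ we then have

$$
\|(U_0-1)O\Psi_{j-1}\|\le\|O\|\,(\|f\|+3\pi\eta\delta/2).
$$

By Duhamel's formula, the error of step $j$ is at most $\int\|[H_s,U_0]\,u\,\Psi_{j-1}\|\,dt'$, where $U_0$ and the free system propagator $u$ run from $t_{j-1}$ to $t'$. Summing over the steps and restoring units gives

$$
\|\Psi(t)-\Psi_N\|\le\frac{2\Delta t^2}{N}\left[\sqrt{\eta\nu+\eta\omega_c\Big(1+\ln_+\frac{2N}{\nu t}\Big)}+5\eta\right]. \tag{14}
$$

The same lemma bounds the excitation of the memory.

**Theorem 1.** *Suppose that all rates in Eq. (3) satisfy $\gamma\le2\pi k_BT$. Let $\hat n$ be the total number of quanta in the memory. For every $j$, every step size and all $u_1,\dots,u_j$,*

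$$
\langle\hat n(\hat n-1)\cdots(\hat n-r+1)\rangle\le\bar n^{\,r},\qquad
\Pr(\hat n>m)\le\frac{\bar n^{\,m+1}}{(m+1)!}, \tag{15}
$$

*where*

$$
\bar n=\Big[\frac{\pi^2}4\ln2-\frac78\zeta(3)\Big]g<\frac{\eta\omega_c}{59\,(k_BT)^2}. \tag{16}
$$

*Proof.* Apply Lemma 2 to the operators $b_c(t_j+y)$ with $y>0$. They annihilate $\Psi_0$, so only the term $r=0$ of Eq. (13) survives. By Eq. (7),

$$
\sum_{k\le j}|f_k(t_j+y,c)|\le\sqrt g\int_y^\infty\frac{ds}{\sqrt{e^{2s}-1}}=\sqrt g\,\arcsin e^{-y}.
$$

Hence $\Lambda^2\le g\int_0^{\pi/2}\vartheta^2\cot\vartheta\,d\vartheta=\bar n$. The squared left side of Eq. (13) is the factorial moment. The tail bound follows from $\mathbf 1_{\hat n>m}\le\binom{\hat n}{m+1}$. ∎

The coefficient of $g$ in Eq. (16) is sharp for this kernel. It is approached for $H_s=0$ and $A_s=\sigma_z$ as $c\to0$ and $t\to\infty$.

#### 2. The Truncated Form

Two problems remain. The memory has infinitely many modes, and $\bar n$ is large when $g\gg1$. We solve the first by ordering the modes by importance. We solve the second by reading most of the memory displacement from the record and subtracting it.

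Fix $j$. Label the memory by $y=x-t_j>0$, the record by $v=t_j-x>0$, and earlier times by $u=t_j-t'>0$. We say that a linear form has *response* $Y'(u)$ if its shift in Eq. (12) is the integral of $Y'$ over the step. For a family of forms, Minkowski's inequality gives $\Lambda\le\int_0^\infty\|Y'(u)\|\,du$. The responses of the memory and of the record are

$$
b_c(t_j+y):\ \ -i\sqrt g\,k_c^*(-y-u),\qquad\qquad
X_c(t_j-v):\ \ -2\sqrt g\,R_c(u-v). \tag{17}
$$

Here $R_c(s)=\operatorname{Im}k_c(-s)$, which vanishes for $s<0$. A hat on a function denotes its Laplace transform.

For $i=0,1,\dots$ define

$$
I_i=[2^i,2^{i+1}),\qquad n_i=3\cdot2^{i-1},\qquad w_i(c)=\frac{n_i}{c+n_i},\qquad s_i=\langle w_i^2\rangle_\mu^{1/2}.
$$

Then $0<s_i\le1$ and $s_i\le s_{i+1}\le2s_i$.

**Lemma 3.** *There are complex measures $\sigma_c,\sigma_c'$ on $[1,\infty)$ such that, for $s>0$,*

$$
k_c(-s)=\int e^{-\lambda s}\big[\sigma_c(d\lambda)+\lambda s\,\sigma'_c(d\lambda)\big],\qquad
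(|\sigma_c|+|\sigma'_c|)(I_i)\le C\,2^{i/2}w_i(c). \tag{18}
$$

*Moreover, for each $i$ there is a set $S_i$ of values of $c$ such that $G_i(z)=\langle\mathbf 1_{S_i}w_i\hat R_c(z)\rangle_\mu$ satisfies*

$$
|G_i(z)|\ge\frac{s_i^2}{C}\,\frac{\sqrt{1+|z|}}{n_i+|z|}\qquad(\operatorname{Re}z\ge0). \tag{19}
$$

*Proof.* Let $c\le1$. The function $h(x)=e^{ic\arccos x}/\sqrt{1-x^2}$ solves $(1-x^2)h''-3xh'+(c^2-1)h=0$. Its Taylor series gives $k_c(-s)=i\sum_{n\ge1}r_ne^{-ns}$, with

$$
r_1=e^{i\pi c/2},\qquad r_2=-ic\,e^{i\pi c/2},\qquad r_{n+2}=\frac{n^2-c^2}{n(n+1)}\,r_n .
$$

The ratio $r_{n+2}/r_n$ lies between $0$ and $\sqrt{n/(n+2)}$. Hence $|r_n|\le\sqrt{2/n}$ and $\operatorname{Re}r_n\ge0$. Since $w_i\ge3/5$, Eq. (18) follows with $\sigma'_c=0$.

Now let $c>1$. The part of the integral in Eq. (8) with positive argument contributes

$$
-(c-1)\,e^{-cs}\int_0^\infty e^{-c\tau}k_1(\tau)\,d\tau .
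$$

Because $k_1(\tau)\le(2\tau)^{-1/2}$, this is a point mass at $\lambda=c$ of size at most $C\sqrt c$. The rest of Eq. (8) replaces each exponential $e^{-ns}$ in $k_1(-s)$ by

$$
\frac{(c-1)e^{-cs}-(n-1)e^{-ns}}{c-n},
$$

understood as a limit when $c=n$. This is the average of $[1-(\lambda-1)s]e^{-\lambda s}$ over $\lambda$ between $n$ and $c$. We bound the mass that these averages place in $I_i$ in two cases.

- If $c\ge2^{i+2}$, only terms with $n<2^{i+1}$ contribute. Each places a fraction at most $2^{i+1}/c$ of its weight in $I_i$. The total is at most $C2^{i/2}\,2^i/c$.
- If $c<2^{i+2}$, the terms with $n<2^{i+3}$ contribute at most $C2^{i/2}$. Each remaining term places a fraction at most $2^{i+1}/n$ in $I_i$, and these terms also sum to at most $C2^{i/2}$.

This proves Eq. (18).

For Eq. (19) we use the following fact. If $M(z)$ is a positive mixture of functions $1/(\lambda+z)$ with $\lambda>0$, then $|M(z)|\ge M(|z|)/\sqrt2$ for $\operatorname{Re}z\ge0$. This holds because the arguments of the terms lie in one interval of length $\pi/2$.

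Choose $S_i$ to be whichever of $\{c\le1\}$ and $\{c>1\}$ carries at least half of $\langle w_i^2\rangle_\mu$. For $c\le1$, $\hat R_c$ is a positive mixture, and

$$
R_c(s)=\frac{\cos(c\arccos e^{-s})}{\sqrt{e^{2s}-1}}\ge R_1(s)\ge\frac{e^{-2s}}{\sqrt{2s}} .
$$

Thus $\hat R_c(|z|)\ge\sqrt{\pi/(2|z|+4)}$. Together with $w_i\ge w_i^2$, this proves Eq. (19) in the first case.

For $c>1$, Eq. (8) gives $\hat R_c=\hat R_1\,(1+z)/(c+z)$. Apply the fact separately to $\hat R_1$ and to $\langle\mathbf 1_{S_i}w_i/(c+z)\rangle_\mu$, and use $1/(c+|z|)\ge w_i/(n_i+|z|)$. This proves Eq. (19) in the second case. ∎

*Expansion of the memory response.* Define real functions $\psi_{ip}(u)$ by

$$
\hat\psi_{i0}=\frac{n_i}{(z+n_i)^2},\qquad
\hat\psi_{ip}=\frac{n_i^{p-1}z}{(z+n_i)^{p+1}}\quad(p\ge1).
$$

Each is either a function $(n_iu)^re^{-n_iu}/r!$ or a difference of two such functions, so $\|\psi_{ip}\|_1\le2/n_i$. For $\lambda\in I_i$, summing a geometric series in the Laplace domain shows that

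$$
e^{-\lambda u}=\frac{n_i}\lambda\,\psi_{i0}(u)+\psi_{i1}(u)-\frac{n_i}{\lambda}\sum_{p\ge2}\Big(1-\frac\lambda{n_i}\Big)^p\psi_{ip}(u).
$$

Since $|1-\lambda/n_i|\le1/3$, the $p$th coefficient is bounded by $C2^{-p}$, and so is the result of applying $\lambda\partial_\lambda$ to it. Insert this series in Eq. (18), with $s=y+u$ and $\lambda se^{-\lambda s}=-\lambda\partial_\lambda e^{-\lambda s}$. The result is

$$
-ik_c^*(-y-u)=\sum_{i,p\ge0}v_{ip}(y,c)\,\psi_{ip}(u),\qquad
|v_{ip}(y,c)|\le C\,2^{-p}\,w_i(c)\,2^{i/2}e^{-2^{i-1}y}. \tag{20}
$$

Let $\mathsf V_p$ be the operator whose $i$th column is $v_{ip}/s_i$. The entries of its Gram matrix are at most $C4^{-p}2^{-|i-i'|/2}$. Bounding the row sums gives $\|\mathsf V_p\|\le C2^{-p}$.

*Reading the displacement from the record.* With the convention $\psi_{-1,0}=0$, put

$$
\chi_{i0}=\psi_{i0}-\tfrac12\psi_{i-1,0},\qquad
\chi_{i1}=\psi_{i1}-\psi_{i+1,1},\qquad
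\chi_{ip}=\psi_{ip}\quad(p\ge2).
$$

Writing $n=n_i$, we have

$$
\hat\chi_{i0}=\frac{nz(3z+2n)}{(z+n)^2(2z+n)^2}\quad(i\ge1),\qquad
\hat\chi_{i1}=\frac{nz(2z+3n)}{(z+n)^2(z+2n)^2}.
$$

It follows that $|\hat\chi_{ip}(z)|\le Cn_i(1+|z|)/(n_i+|z|)^3$ on $\operatorname{Re}z\ge0$, for all $i$ and $p$, including $i=p=0$.

Define $\kappa_{ip}(v,c)$ by its Laplace transform in $v$:

$$
\hat\kappa_{ip}=-\mathbf 1_{S_i}(c)\,w_i(c)\,\frac{\hat\chi_{ip}(z)}{2G_i(z)} .
$$

Equation (19) implies

$$
s_i\,\big\langle|\hat\kappa_{ip}|^2\big\rangle_\mu^{1/2}\le\frac{Cn_i\sqrt{1+|z|}}{(n_i+|z|)^2}. \tag{21}
$$

By the Paley–Wiener theorem, $\kappa_{ip}$ is a real, square-integrable function supported on $v>0$. The quadrature $X(\kappa_{ip})$ is therefore known from the record. By Eq. (17), its response is exactly $\sqrt g\,\chi_{ip}(u)$.

Let $\mathsf K_p$ be the operator whose $i$th column is $s_i\kappa_{ip}$. By Eq. (21) and Plancherel's theorem, its Gram entries for $i\le i'$ are at most

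$$
C\int_0^\infty\frac{n_in_{i'}\,d\omega}{(n_i+\omega)(n_{i'}+\omega)^2}\le C\sqrt{n_i/n_{i'}} .
$$

Hence $\|\mathsf K_p\|\le C$. This bound does not involve $g$.

Set $\ell=\max(0,\lceil\log_2g\rceil)$, so that $g\le2^\ell$. Restrict $\mathsf V_p$ and $\mathsf K_p$ to the columns $i<\ell$. Define $\ell\times\ell$ matrices

$$
(\mathsf T_0)_{ii'}=2^{i'-i}\frac{s_i}{s_{i'}}\mathbf 1_{i'\le i},\qquad
(\mathsf T_1)_{ii'}=\frac{s_i}{s_{i'}}\mathbf 1_{i'\ge i},\qquad
\mathsf T_p=1\quad(p\ge2).
$$

Our estimate of the memory displacement is

$$
Z=KX,\qquad K=\sum_{p=0}^{\ell}K_p,\qquad K_p=\mathsf V_p\mathsf T_p\mathsf K_p^\dagger . \tag{22}
$$

For $g\le1$ it is zero. The matrices $\mathsf T_0$ and $\mathsf T_1$ undo the differences in $\chi_{i0}$ and $\chi_{i1}$, apart from one boundary term. The response of $b-Z$ is thus

$$
\sqrt g\,\Big[\psi_{\ell1}(u)\sum_{i<\ell}v_{i1}+\sum_{i\ge\ell\ \text{or}\ p>\ell}v_{ip}\,\psi_{ip}(u)\Big]. \tag{23}
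$$

The operator $K_*=K_0+K_1$ can have a large norm, but we only need a determinant. Both $\mathsf T_0$ and $\mathsf T_1$ have determinant one. Their inverses are bidiagonal with entries of modulus at most one. The singular values $\varsigma_r$ of $\mathsf T_0\oplus\mathsf T_1$ therefore have product one and satisfy $\varsigma_r\ge1/2$. Those of $K_*$ are at most $C\varsigma_r$, so

$$
\det(1+K_*K_*^\dagger)\le\prod_r(1+C\varsigma_r^2)=\prod_r(\varsigma_r^{-2}+C)\le(4+C)^{2\ell}. \tag{24}
$$

*Weighted occupation numbers.* Assign to $v_{ip}$ the level $\max(p-1,0)+\max(i-\ell,0)$. Let $V_q$ be the span of the vectors of level at most $q$. Then $\dim V_0\le2\ell+2$ and $\dim(V_q\ominus V_{q-1})\le2\ell+2+q$. By Eq. (20), the modes orthogonal to all the $V_q$ are in the vacuum.

For a constant $0<a\le1$, define a positive operator $B$ by

$$
B=a\,(1+K_*K_*^\dagger)^{-1/2}\ \text{ on }V_0,\qquad
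B=a\,2^{q/2}\ \text{ on }V_q\ominus V_{q-1}\quad(q\ge1).
$$

We have $\|BK_*\|\le a$, and $\|BK_p\|\le Ca2^{-p/2}$ for $p\ge2$. Each of these operators has rank at most $2\ell$. We can thus fix an absolute constant $a$ for which

$$
\|BK\|^2\le\tfrac18,\qquad\|BK\|_{\rm HS}^2\le C\ell. \tag{25}
$$

Let $e_m$ be orthonormal eigenvectors of $B$, with eigenvalues $B_m$. The displaced operators $\tilde b_m=b(e_m)-\langle e_m,Z\rangle$ obey canonical commutation relations, because $Z$ depends only on commuting quadratures of other modes. Define

$$
\mathcal N=\sum_m\varepsilon_m\,\tilde b_m^\dagger\tilde b_m,\qquad\varepsilon_m=\ln(1+B_m^2).
$$

**Lemma 4.** *There is an absolute constant $C_0$ such that $\langle\Psi_j|e^{\mathcal N}|\Psi_j\rangle\le e^{C_0(\ell+1)}$ for all $j$.*

*Proof.* Apply Lemma 2 to $Y_m=B_m\tilde b_m$. By Eq. (23) and $\sqrt g\le2^{\ell/2}$,

$$
\Lambda\le C2^{\ell/2}\Big[\sqrt\ell\,2^{-\ell}+\sum_{i\ge\ell,\ p\ge0}2^{(p+i-\ell)/2}\,2^{-p-i}+\sum_{i<\ell,\ p>\ell}2^{p/2}\,2^{-p-i}\Big]\le C.
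$$

In the vacuum, $X$ is a unit white noise $\xi$, so $\|Y^{\otimes r}\Psi_0\|^2=\mathbb E\|BK\xi\|^{2r}$. Normal ordering gives $\langle e^{\mathcal N}\rangle=\sum_n\|Y^{\otimes n}\Psi_j\|^2/n!$. Equation (13) and the Cauchy–Schwarz inequality then yield

$$
\langle e^{\mathcal N}\rangle\le\sum_n\frac{2^n}{n!}\sum_r\binom nr\Lambda^{2(n-r)}\,\mathbb E\|BK\xi\|^{2r}
=e^{2\Lambda^2}\,\mathbb E\,e^{2\|BK\xi\|^2}.
$$

The Gaussian average equals $\prod_r(1-4x_r)^{-1/2}$, where the $x_r$ are the eigenvalues of the real quadratic form $\|BK\xi\|^2$. By Eq. (25), $x_r\le1/8$ and $\sum_rx_r\le C\ell$. The average is therefore at most $e^{4\sum_rx_r}\le e^{C\ell}$. ∎

For $0<\epsilon\le1$, set

$$
L=\ln(8N/\epsilon^2),\qquad E=C_0(\ell+1)+L .
$$

Let $\Pi_j$ project onto $\mathcal N\le E$, with the vacuum in all memory modes orthogonal to the $e_m$. Markov's inequality gives

$$
\|(1-\Pi_j)\Psi_j\|^2\le\epsilon^2/(8N). \tag{26}
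$$

For a given record, the range of $\Pi_j$ is spanned by number states displaced by $Z$. We denote the number of these states by $D$. It depends on neither $j$ nor the record.

### C. Time Evolution of the Conditional State

A trajectory begins by drawing the record for $x<0$ from the vacuum distribution. Step $j$ consists of three operations.

1. Apply $U_j$, replacing the measured quadratures by their recorded values.
2. Draw the quadratures in $t_{j-1}<x<t_j$ by the Born rule, and condition the state on them.
3. Compute $Z$ and measure $\Pi_j$. If the projection succeeds, renormalize and continue. Otherwise stop and return the zero matrix.

A completed trajectory returns the reduced state of the system.

The quadratures measured in step $j$ commute with $\Pi_j$ and with all later operators, so their measurement can be deferred to the end. The mean output is therefore

$$
\tilde\rho_s=\operatorname{tr}_b|\tilde\Psi_N\rangle\langle\tilde\Psi_N|,\qquad
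\tilde\Psi_j=\Pi_jU_j\tilde\Psi_{j-1},\qquad\tilde\Psi_0=\Psi_0 .
$$

As in the proof of the quantum union bound [14], the error splits into two orthogonal terms:

$$
\Psi_j-\tilde\Psi_j=(1-\Pi_j)\Psi_j+\Pi_jU_j(\Psi_{j-1}-\tilde\Psi_{j-1}).
$$

By induction, the reduced state $\rho_s$ of $\Psi_N$ satisfies

$$
\|\rho_s-\tilde\rho_s\|_1\le2\|\Psi_N-\tilde\Psi_N\|\le2\Big(\sum_{j=1}^N\|(1-\Pi_j)\Psi_j\|^2\Big)^{1/2}. \tag{27}
$$

Every output has trace norm at most one. Hence $O(\epsilon^{-2})$ trajectories estimate an observable of unit norm with standard error $\epsilon$.

We next show that a trajectory is a finite computation. We count arithmetic operations, evaluations of elementary functions, and draws from explicit one-dimensional densities. The matrices $u_j$ and the overlap integrals of the mode functions are treated as inputs, as the chain coefficients are in Ref. [3]. The overlaps do not depend on $H_s$.

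The calculation involves $O(N(D+\ell^2))$ mode functions. For each step these are $f_j$, fewer than $D$ retained modes $e_m$, and the columns in Eq. (22). Cut their real and imaginary parts at the times $t_j$, and orthonormalize the pieces within each interval. Only these polynomially many quadratures need to be drawn, since all other modes stay in the vacuum and never act on the system.

During a step, the state in the eigenbasis $|\alpha\rangle$ of $A_s$ has the form

$$
\sum_\alpha|\alpha\rangle\otimes\mathcal D_\alpha\,P_\alpha\big(b^\dagger(e_1),b^\dagger(e_2),\dots\big)|0\rangle . \tag{28}
$$

Here $\mathcal D_\alpha$ is a displacement operator, and $P_\alpha$ is a polynomial built from the $D$ allowed monomials. This set of monomials is closed under lowering any exponent, so all degrees are less than $D$.

To draw the quadrature of a real unit vector $e$, write $e_m=\langle e,e_m\rangle e+e'_m$ and expand $P_\alpha$ in powers of $b^\dagger(e)$. The coefficients are polynomials in the $b^\dagger(e_m')$ with monomials from the same set. Overlaps of displaced monomial states follow by commuting one annihilation operator at a time to the right. This recursion stays within the $D^2$ pairs of allowed monomials, even when the modes are not orthogonal.

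The density of the outcome is thus an explicit sum of $d_s$ Gaussians multiplied by polynomials of degree less than $2D$. After conditioning, the state again has the form (28), with the modes $e'_m$. The same recursion evaluates $\Pi_j$. One trajectory therefore costs $\operatorname{poly}(d_s,D,N,\ell)$ operations.

### D. Scaling Analysis

**Theorem 2.** *For any bath of the form (3), any $T>0$ and any $N$-step evolution (11), the MI scheme satisfies $\|\rho_s-\tilde\rho_s\|_1\le\epsilon$, with the following bounds on its dimension.*

*(a) For every $0<\theta\le1$,*

$$
\ln D\le\theta L+\frac{C\ln(2+g)}{\theta}+\frac C{\theta^2},\qquad L=\ln\frac{8N}{\epsilon^2}. \tag{29}
$$

*In particular, $\ln D\le C\big[\ln(2+g)+\sqrt{L\ln(2+g)}+L^{2/3}\big]$.*

*(b) Suppose that $g\le1$ and that all rates satisfy $\gamma\le2\pi k_BT$. If an integer $m\ge0$ satisfies*

$$
\frac{N\,\bar n^{\,m+1}}{(m+1)!}\le\frac{\epsilon^2}8, \tag{30}
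$$

*then the memory can also be restricted to $m$ quanta in total, and $D\le(CL^2)^m$. In particular, $D=1$ suffices when $N\bar n\le\epsilon^2/8$.*

*Proof.* The error bound follows from Eqs. (26) and (27). To count the states with $\mathcal N\le E$, use

$$
D\le e^{\theta E}\prod_m(1-e^{-\theta\varepsilon_m})^{-1}.
$$

For the modes in $V_0$, concavity gives $(1-e^{-\theta\varepsilon_m})^{-1}\le\theta^{-1}(1+B_m^{-2})$. By Eq. (24), the product over these modes is at most

$$
\Big(\frac{2}{a^2\theta}\Big)^{2\ell+2}\det(1+K_*K_*^\dagger)\le e^{C(\ell+1)/\theta}.
$$

At level $q\ge1$ we have $\varepsilon_m=\ln(1+a^22^q)\ge a^2q\ln2$. Put $x=\theta a^2\ln2$. The logarithm of the product over these levels is at most

$$
\sum_{q\ge1}(2\ell+2+q)\sum_{r\ge1}\frac{e^{-xqr}}r\le\frac{(2\ell+2)\,\zeta(2)}{x}+\frac{\zeta(3)}{x^2}.
$$

Since $\ell+1\le C\ln(2+g)$, Eq. (29) follows. The second form of the bound follows by taking $\theta=\min\{1,\max(\sqrt{\ln(2+g)/L},\,L^{-1/3})\}$.

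In case (b), $\ell=0$ and $Z=0$, so $\hat n$ commutes with $\mathcal N$. Add the condition $\hat n\le m$ to $\Pi_j$. By Theorem 1 and Eq. (30), this adds at most $\epsilon^2/(8N)$ to Eq. (26), so Eq. (27) is still at most $\epsilon$. The allowed monomials remain closed under lowering exponents. Only levels $q\le CL$ can be occupied, and they contain at most $CL^2$ modes. ∎

Choosing $N$ from Eq. (14) gives the cost for the continuous dynamics. A system observable of unit norm is obtained to accuracy $O(\epsilon)$ in

$$
\operatorname{poly}\big(d_s,\ \Delta t,\ \eta t,\ k_BTt,\ g,\ 1/\epsilon\big) \tag{31}
$$

operations. The degree of this polynomial is an absolute constant. It does not depend on the coupling, on the number of Drude components, or on the slowest relaxation rate.

For a single Drude term, the divergence of $g$ as $T\to0$ can be avoided. A bath at temperature $T_1$ is equivalent to a bath at $T<T_1$ plus a classical Gaussian field [12]. The variance of that field is at most

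$$
\sigma^2=2\int_0^\infty\frac{J(\omega)\,d\omega}{e^{\omega/k_BT_1}-1}\le\frac{\pi^2\eta\,(k_BT_1)^2}{3\omega_c},
$$

and it changes $\rho_s$ by at most $2\sigma t$ in trace norm. Take $k_BT_1=(\epsilon/4t)\sqrt{\omega_c/\eta}$. Any lower temperature can then be replaced by $T_1$ with error below $\epsilon$, and $g\le(\eta t/\epsilon)^2$ for all $T\ge T_1$. By Eqs. (14) and (29), the cost for the Drude bath is $\operatorname{poly}(d_s,\Delta t,\eta t,\omega_ct,k_BTt,1/\epsilon)$ for every $T\ge0$.

## III. MODEL AND PARAMETERS

For comparison we use the model of Ref. [3]. It has $H_s=\Delta\sigma_x$, $A_s=\sigma_z$ and one Drude term, with $\eta=\eta_0\Delta$, $\omega_c=\omega_0\Delta$ and $k_BT=T_0\Delta$. We use the normalization of Eq. (2). If the spectral density is defined with an extra factor of $\pi$, then $\eta$ should be replaced by $\eta/\pi$.

Table I lists the three parameter sets of that work. Every number quoted below is an evaluation of an analytical bound; no simulations were performed.

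**Table I.** Parameters of Ref. [3] and bounds on the mean number of bath quanta. The IC column is Eq. (32) at $t=5\pi/\Delta$ with tunneling switched off. The MI column is Eq. (16) and holds at all times, with or without tunneling.

| Regime | $\omega_0$ | $T_0$ | $\omega_c/2\pi k_BT$ | Quanta, IC | Quanta, MI |
|---|---|---|---|---|---|
| Adiabatic | 0.25 | 1 | 0.04 | $>296\,\eta_0$ | $<\eta_0/239$ |
| Intermediate | 1 | 2 | 0.08 | $>184\,\eta_0$ | $<\eta_0/239$ |
| Non-adiabatic | 4 | 4 | 0.16 | $>97\,\eta_0$ | $<\eta_0/239$ |

## IV. RESULTS AND DISCUSSION

### A. Spin-Boson Model at Strong Coupling and High Temperature

The star, chain and IC representations differ by number-conserving transformations, so they contain the same total number of quanta. For $H_s=0$ this number is $\|f\|^2$ for the interval $[0,t]$. Using $\coth x\ge1/x$ in Eq. (9) and restoring units, we find

$$
\langle\hat n\rangle_{\rm IC}\ge\frac{2\pi\eta k_BT}{\omega_c^2}\big(\omega_ct-1+e^{-\omega_ct}\big). \tag{32}
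$$

This grows linearly with temperature and time. The MI bound, Eq. (16), is independent of time and falls as $T^{-2}$. For $\omega_ct\ge1$, the ratio of the two is of order at least $(k_BT/\omega_c)^3\,\omega_ct$.

All three parameter sets have $\omega_0/T_0^2=1/4$, so $\bar n<\eta_0/239$ in each. For $\eta_0\le4$, for example, Eq. (30) holds with $m=4$, $\epsilon=10^{-2}$ and any $N\le10^6$. A cutoff of four quanta in the entire retained bath is then guaranteed to suffice. Reference [3] used ten levels on each of about 200 modes and checked convergence numerically.

If $T$ increases with all other parameters fixed, Eq. (14) requires only $N=O(T^{1/2})$ steps, while $\bar n=O(T^{-2})$. Above a finite temperature, Theorem 2(b) therefore gives $D=1$. Only the system wave function and the classical record are then stored between steps. No weak-coupling or Markov approximation is involved, because the record retains the full relaxation time $1/\omega_c$.

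### B. Comparison with Linear Representations of the Bath

Hierarchical equations of motion, pseudomodes and matrix product influence functionals [15] represent the bath by a finite vector that evolves linearly. When their truncation is chosen independently of the system, they replace the influence functional by a sum of $D_{\rm lin}$ products. In each product, one factor depends on the forward and backward paths before a given time, and the other depends on the paths after it. We call any approximation with such a decomposition at every time a *linear representation of dimension* $D_{\rm lin}$.

**Theorem 3.** *There are absolute constants $g_0,c_0>0$ with the following property. Consider a single Drude bath with $g\le g_0$. Suppose that a linear representation reproduces $\rho_s$ to trace-norm error $1/20$ at time $2\tau$, where $\tau=\nu^{-1}(g_0/g)^{1/3}$. Suppose that it does so for all finite systems with $\|A_s\|\le1$ and all unitary controls. Then*

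$$
D_{\rm lin}\ge c_0\,(\eta k_BT/\omega_c^2)^{1/6}.
$$

*Proof.* Set $\nu=1$. Then $\tau\ge1$ and $g/c^3=2\pi\eta k_BT/\omega_c^2$. Since $D_{\rm lin}\ge1$, we may assume that $g/c^3$ exceeds any fixed constant, and in particular that $c\tau\le1$.

Let $f_1$ and $f_2$ belong to the intervals $[0,\tau]$ and $[\tau,2\tau]$. Equation (32) gives $\|f_1\|^2\ge g\tau^2/(2ec)$. Hence $n=\lfloor\|f_1\|\rfloor$ is at least a constant times $(g/c^3)^{1/6}$. On the other hand,

$$
\|f_1-f_2\|^2\le g\int_0^\infty\Big(\frac1\omega+\frac1{\pi\omega^2}\Big)\frac{16\sin^4(\omega\tau/2)}{\omega^2}\,d\omega\le Cg(\tau^2+\tau^3)\le Cg_0 .
$$

By Eq. (4), both $\Phi$ and $|\operatorname{Im}\langle f_1,f_2\rangle|$ are at most $Cg\tau^2\le Cg_0$.

Take two $n$-level registers, each in a uniform superposition. Let $A_s=\sum_{\alpha=0}^{n-1}(\alpha/n)|\alpha\rangle\langle\alpha|$ act on the first register, and swap the registers at time $\tau$. Replacing $f_2$ by $f_1$ and dropping $\Phi$ changes the final vector by at most $C\sqrt{g_0}$. This follows from the Weyl relations and $\|(e^{-iF[f]}-1)|0\rangle\|\le\|f\|$. Choose $g_0$ so that the resulting change in trace norm is at most $1/20$.

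In the modified state both registers acquire the same phases $e^{-i\alpha\vartheta}$. The variable $\vartheta=F[f_1]/n$ is Gaussian with variance at least one. Measure each register in its Fourier basis. The joint distribution of the outcomes is the positive semidefinite matrix

$$
P_{rr'}=\mathbb E\,[p_r(\vartheta)\,p_{r'}(\vartheta)],\qquad
p_r(\vartheta)=\frac1{n^2}\Big|\sum_\alpha e^{i\alpha(2\pi r/n-\vartheta)}\Big|^2 .
$$

Its row sums satisfy $\mathbb E\,p_r\le n^{-1}\sum_{l\in\mathbb Z}e^{-l^2/2}<3/n$, so $\|P\|\le3/n$. The outcome nearest to $\vartheta$ has probability at least $4/\pi^2$, so $\operatorname{tr}P\ge16/\pi^4>0.16$.

Each register couples to the bath on only one side of time $\tau$. The linear representation therefore predicts a matrix $\tilde P$ of rank at most $D_{\rm lin}$. The trace norm of $P-\tilde P$ is at most the sum of the moduli of its entries. It is also at least the sum of the singular values of $P$ beyond the first $D_{\rm lin}$. Therefore

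$$
\frac1{10}\ge\sum_{r,r'}|P_{rr'}-\tilde P_{rr'}|\ge0.16-\frac{3D_{\rm lin}}n ,
$$

and $D_{\rm lin}\ge n/50$. ∎

The protocol in this proof is a two-step evolution of the form (11). For small $g$, the MI scheme simulates it with $D=1$, while $D_{\rm lin}$ diverges as $T\to\infty$. Better exponential fits or better compression of the influence functional thus cannot reproduce the temperature dependence of Theorem 2. The lower bound uses a system whose dimension grows with temperature, and it does not apply to a compression adapted to one particular $H_s$.

## V. CONCLUSIONS AND OUTLOOK

The interaction picture leaves the phase of the system-bath coupling free at every frequency. For Drude baths and their mixtures, this phase can be chosen so that every mode the system has passed acts through one quadrature and can be measured exactly. The remaining quantum bath is governed by $\eta\omega_c/(k_BT)^2$ in place of $\eta k_BT/\omega_c^2$. When this parameter is small, the retained bath is nearly empty. When it is large, recentering the bath with the record keeps its dimension polynomial.

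The results have three limitations. The method is stochastic and needs $O(\epsilon^{-2})$ trajectories. The cost is an operation count with precomputed overlaps; we have not optimized its constants or analyzed rounding errors, so practical running times remain to be tested. Finally, Eq. (3) excludes underdamped resonances and exponential cutoffs, so the results do not replace those of Refs. [6–8] for such baths. Extending the scheme to them would require a coupling function that is real on the past, together with an analogue of Lemma 3.

## References

[1] J. Prior, A. W. Chin, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. **105**, 050404 (2010).

[2] D. Tamascelli, A. Smirne, J. Lim, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. **123**, 090402 (2019).

[3] H. Nuomin, D. N. Beratan, and P. Zhang, "Improved efficiency of open quantum system simulations using matrix products states in the interaction picture," arXiv:2111.14308.

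[4] M. P. Woods, M. Cramer, and M. B. Plenio, "Simulating bosonic baths with error bars," arXiv:1504.01531.

[5] H. Chen and Z. Cai, "Quantum simulation of non-Markovian open quantum systems via low-rank kernel compression and coupling dilution," arXiv:2610.29372.

[6] I. Vilkoviskiy and D. A. Abanin, "A bound on approximating non-Markovian dynamics by tensor networks in the time domain," arXiv:2307.15592.

[7] Z. Huang, Z. Ding, K. Wang, J. Kaye, X. Li, and L. Lin, "Provably efficient long-time exponential decompositions of non-Markovian Gaussian baths," arXiv:2603.25708.

[8] A. Trowbridge, "Complexity of real-time quantum impurity dynamics," arXiv:2612.39674.

[9] L. Diósi, Phys. Rev. A **85**, 034101 (2012).

[10] E. A. Polyakov and A. N. Rubtsov, arXiv:1812.04266; E. A. Polyakov, Phys. Rev. B **105**, 054306 (2022).

[11] H. M. Wiseman and G. J. Milburn, Phys. Rev. Lett. **70**, 548 (1993); D. Kafri, J. M. Taylor, and G. J. Milburn, New J. Phys. **16**, 065020 (2014).

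[12] R. Hartmann and W. T. Strunz, J. Chem. Theory Comput. **13**, 5834 (2017); S. Luo, N. Lambert, P. Liang, and M. Cirio, PRX Quantum **4**, 030316 (2023).

[13] R. Schack, T. A. Brun, and I. C. Percival, J. Phys. A **28**, 5401 (1995); K. Müller and W. T. Strunz, "Quantum trajectory method for highly excited environments in non-Markovian open quantum dynamics" (2025).

[14] P. Sen, "Achieving the Han–Kobayashi inner bound for the quantum interference channel by sequential decoding," arXiv:1109.0802.

[15] Y. Tanimura and R. Kubo, J. Phys. Soc. Jpn. **58**, 101 (1989); D. Tamascelli, A. Smirne, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. **120**, 030402 (2018); A. Strathearn, P. Kirton, D. Kilda, J. Keeling, and B. W. Lovett, Nat. Commun. **9**, 3322 (2018).
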